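\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\bX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Fsyz}{\mathcal{F}^{\mathrm{SYZ}}}
\newcommand{\Fmir}{\mathcal{F}^{\mathrm{mirror}}}

\begin{document}

\title[Powers of the disk potential]{Powers of the disk potential and the open mirror theorem for toric Calabi-Yau orbifolds}
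\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Cho, Lau and Tseng computed the genus 0 open Gromov-Witten (GW) invariants of a semi-projective toric Calabi-Yau (CY) orbifold, and concluded that its SYZ map is inverse to its toric mirror map. We give a short proof that uses neither toric compactifications nor a closed mirror theorem. We show that
\begin{itemize}
\item[(1)] the $k$-th power of the disk potential counts based rational curves, and
\item[(2)] after normalization these counts are rational functions of $k$, to which sphere bubbles contribute nothing at $k=0$.
\end{itemize}
The mirror map then comes from the multinomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{SYZ mirrors and mirror maps}
The proposal of Strominger-Yau-Zaslow \cite{SYZ} builds the mirror of a CY manifold from a Lagrangian torus fibration, with corrections given by holomorphic disks. Following Auroux \cite{Auroux}, this was carried out for toric CY manifolds by Chan-Lau-Leung \cite{CLL}, and for toric CY orbifolds by Chan-Cho-Lau-Tseng \cite{CCLT}. The resulting mirror is a hypersurface $uv=g$, where $g$ is a Laurent polynomial whose coefficients are generating functions of open GW invariants.

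Gross and Siebert \cite[Conjecture 0.2]{GS} predicted that mirrors of this kind come in canonical coordinates. The main theorem of \cite{CCLT} confirms this in the toric case by determining every coefficient of $g$. In this paper we give a direct proof of that theorem.

\subsection{Orbi-disk invariants}
Let $\bX$ be a toric CY orbifold as in Setting \ref{setting}. There is one generating function $1+\delta_j$ for each ray of its fan ($0\le j<m$), and one generating function $\tau_j+\delta_j$ for each twisted sector of age one ($m\le j<m'$). The hypergeometric series $A_j(y)$ and the remaining notation are recalled in Section \ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 1.4]{CCLT}}; see Section \ref{sec:open}]\label{thm:main}
Consider orbi-disks bounded by a regular moment map fiber of $\bX$, or by a fiber of the Gross fibration over the chamber $B_+$. Let $y=y(q,\tau)$ be the inverse of the toric mirror map. Then
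\begin{align*}
1+\delta_j&=\exp\bigl(-A_j(y)\bigr), && 0\le j<m,\\
\tau_j+\delta_j&=y^{D_j^\vee}\exp\Bigl(-\sum_{i\in S_j}c_{ji}A_i(y)\Bigr), && m\le j<m'.
\end{align*}
All these series converge near $(q,\tau)=0$.
\end{thm}

\begin{thm}[Open mirror theorem, {\cite[Theorem 1.5]{CCLT}}]\label{thm:open}
Near $(q,\tau)=0$ we have $\Fsyz=(\Fmir)^{-1}$.
\end{thm}

The proof has three steps. First, we splice $k$ disks into one rational curve by means of the torus action. This shows that the $k$-th power of the disk potential $W$ counts based sections of $\bX$-bundles over $\PP^1$ (Theorem \ref{thm:power}). Second, we rotate $\PP^1$ and localize. We evaluate none of the integrals that appear, and only record that every term with a sphere bubble is divisible by $k$, or by $k^2$ in the case of a ray (Proposition \ref{prop:loc}). Third, we expand $W^k$ by the multinomial theorem and let $k\to0$ (Theorem \ref{thm:explicit}).

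Besides basic toric geometry, we use only the general properties of virtual counts listed in Section \ref{sec:virtual}. The proof in \cite{CCLT} rests on the same foundations.

\subsection{Relation to earlier work}
The proof in \cite{CCLT} constructs a toric partial compactification for each basic disk class and identifies disks with spheres in it. It then applies the equivariant mirror theorem for toric stacks \cite{CCIT}, extracts two orders of the $I$-function, and takes a non-equivariant limit. Closed mirror theorems are likewise the computational input in the earlier special case \cite{CLT}, in the compact semi-Fano case \cite{CLLT}, and in You's treatment by relative invariants \cite{You}. For manifolds, Gross and Siebert \cite{GS14} sketched a tropical and logarithmic approach, and Lau \cite{Lau} deduced their normalization condition from Theorem \ref{thm:main}.

Several ideas used below come from elsewhere. Capping off a disk goes back to Chan \cite{Chan} and Lau-Leung-Wu \cite{LLW}. Seidel's bundles \cite{Seidel} were used for disk counting in \cite{GI,CLLT}. Localization on spaces of parametrized or based curves is due to Givental \cite{Givental} and Braverman \cite{Braverman}, and our splicing is a version of the factorization property of based maps \cite{FM}. The closest relatives of Theorem \ref{thm:power} are Tonkonog's formula for the constant terms of $W^k$ for monotone tori \cite{Tonkonog}, and Iritani's description of toric mirrors by shift operators and Fourier transforms \cite{Iritani17,Iritani25}. Setting an integer parameter to zero in a localization formula is familiar from \cite{JPPZ}. None of these results is used in our proofs.

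\subsection{Organization}
Section \ref{sec:prelim} fixes the toric notation and the mirror map. Section \ref{sec:disk} recalls the orbi-disk invariants. The three steps above occupy Section \ref{sec:comp}, and Section \ref{sec:open} deduces Theorems \ref{thm:main} and \ref{thm:open}.

\section{Preliminaries on toric CY orbifolds}\label{sec:prelim}

\subsection{Construction}
\begin{setting}\label{setting}
Let $N$ be a lattice of rank $n$ with dual $M$, and let $\unu\in M$. Let $\mathcal P$ be an $(n-1)$-dimensional lattice polytope in the hyperplane $(\unu,\cdot)=1$, and let $\Sigma$ be the fan over a lattice triangulation of $\mathcal P$. We denote by $\bX$ the associated toric orbifold \cite{BCS}. We assume that its coarse space is semi-projective, and we fix a toric K\"ahler form.
\end{setting}

Let $\bb_0,\dots,\bb_{m-1}$ be the vertices of the triangulation, with toric divisors $D_0,\dots,D_{m-1}$. The other lattice points $\bb_m,\dots,\bb_{m'-1}$ of $\mathcal P$ label the twisted sectors of age one. For $0\le j<m'$ write
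\[
\bb_j=\sum_{i\in S_j}c_{ji}\bb_i,\qquad c_{ji}>0,\qquad \sum_{i\in S_j}c_{ji}=1,
\]
where $S_j$ indexes the rays of the smallest cone containing $\bb_j$. Put $c_{ji}=0$ for $i\notin S_j$. Put $\epsilon_j=0$ for $j<m$ and $\epsilon_j=1$ for $j\ge m$.

Fix a common multiple $\kappa$ of the orders of the local groups of $\bX$, so that $\kappa c_{ji}\in\Z$. Call a positive integer $k$ \emph{admissible} if $k\equiv1\pmod\kappa$. For such $k$,
\begin{equation}\label{eq:floor}
\lfloor kc_{ji}\rfloor=(k-\epsilon_j)c_{ji}.
\end{equation}

Let $T=N\otimes\C^\times$, and write $t\mapsto t^v$ for the cocharacter $v\in N$. The monomial $x^\chi$, $\chi\in M$, is regular on $\bX$ when $\chi\ge0$ on $|\Sigma|$. Such $\chi$ generate $M$, and finitely many regular monomials define a proper map from $\bX$ to an affine space. The function $w=x^{\unu}$ has divisor $\sum D_i=-K_\bX$, and $\{w\neq0\}$ is the open orbit. Hence all orbifold points and all non-constant compact curves lie in $\{w=0\}$.

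\subsection{The toric mirror map}
Let $\mathbb L_\Q=\{d\in\Q^{m'}\mid\sum d_i\bb_i=0\}$. Every $d\in\mathbb L_\Q$ has $\sum d_i=0$. Intersection numbers with the $D_i$ identify $H_2(\bX;\Q)$ with the subspace where $d_i=0$ for all $i\ge m$. For $j\ge m$ put $D_j^\vee=e_j-\sum_ic_{ji}e_i$, where the $e_i$ are the standard basis vectors. Then
\[
d=\bar d+\sum_{j\ge m}d_jD_j^\vee\qquad\text{with }\bar d\in H_2(\bX;\Q).
\]
Choose a basis $\{p_a\}$ of $H^2(\bX;\Q)$ consisting of nef classes. Scale it to be integral on every $\alpha$ whose intersection numbers lie in $\frac1\kappa\Z$. We use coordinates $(q_a,\tau_j)$ and $(y_a,\eta_j)$, $j\ge m$, and write
\[
q^\alpha=\prod_aq_a^{p_a\cdot\alpha},\qquad y^d=\prod_ay_a^{p_a\cdot\bar d}\prod_{j\ge m}\eta_j^{d_j}.
\]
Thus $\eta_j=y^{D_j^\vee}$. These coordinates differ from those of \cite{CCLT} by a monomial substitution, which does not affect formulas written in terms of $q^\alpha$ and $y^d$.

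Define
\[
\Omega_j=\bigl\{d\in\mathbb L_\Q\setminus\{0\}\ \big|\ d_i+c_{ji}\in\Z\text{ for }i\in S_j,\ \ d_i\in\Z_{\ge0}\text{ for }i\notin S_j\bigr\}.
\]
If $j<m$, then $d_j<0$ on $\Omega_j$. The series of \cite[Section 6.3]{CCLT} are
\begin{align}
A_j(y)&=\sum_{d\in\Omega_j}\frac{(-1)^{-d_j-1}(-d_j-1)!}{\prod_{i\ne j}d_i!}\,y^d, && j<m,\label{eq:A1}\\
A_j(y)&=\sum_{d\in\Omega_j}\ \prod_{i\in S_j}\frac{\Gamma(1-c_{ji})}{\Gamma(1+d_i)}\cdot\frac{y^d}{\prod_{i\notin S_j}d_i!}, && j\ge m.\label{eq:A2}
\end{align}
The \emph{toric mirror map} $\Fmir:y\mapsto(q,\tau)$ is
\begin{equation}\label{eq:mirror}
q^\alpha=y^\alpha\exp\Bigl(\sum_{i<m}(D_i\cdot\alpha)A_i(y)\Bigr),\qquad \tau_j=A_j(y)\quad(j\ge m).
\end{equation}

\begin{lemma}\label{lem:conv}
For $d\in\Omega_j$, the monomial $y^d$ has non-negative integer exponents, and $|d|:=\sum|d_i|$ is at most a constant times its total degree. Each $A_j$ is a convergent power series without constant term.
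\end{lemma}

\begin{proof}
A nef class is $p=\sum_{i<m}\varphi(\bb_i)D_i$ for a convex function $\varphi$ that is linear on the cones of $\Sigma$. After subtracting a linear function, $\varphi\ge0$ and $\varphi(\bb_i)=0$ for $i\in S_j$. Then $p\cdot\bar d=\sum_{i\notin S_j}d_i\varphi(\bb_i)\ge0$.

If $p$ is ample, we can also arrange $\varphi(\bb_i)>0$ for all $i<m$ outside $S_j$. So the degree of $y^d$ bounds every $d_i$ with $i\notin S_j$. The remaining $d_i$ are linear functions of these, because the $\bb_i$, $i\in S_j$, are linearly independent.

By Stirling's formula, the coefficient of $y^d$ has absolute value at most $C^{|d|}\prod|d_i|^{-d_i}$ for a constant $C$. Since $\sum d_i=0$, this equals $C^{|d|}\prod(|d|/|d_i|)^{d_i}\le(Ce^{m'})^{|d|}$. Convergence follows.
\end{proof}

\section{Orbi-disk invariants}\label{sec:disk}

\subsection{Virtual counts}\label{sec:virtual}
Moduli spaces of stable maps carry Kuranishi structures; see \cite{FOOO,FOOOK} for disks and \cite{CR,CP} for orbifold targets. Such a structure is determined by \emph{obstruction spaces} \cite[Definition 5.1]{FOOOK}. These are finite-dimensional spaces $E(u)$ of $(0,1)$-forms along the maps $u$ near a point of the moduli space. They are supported away from the boundary and the special points, depend smoothly on $u$, and are compatible with automorphisms and with change of chart. They must span the cokernel of the linearized $\dbar$-operator. The charts are the solution spaces of $\dbar u\in E(u)$. We use three general facts.

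\begin{enumerate}
\item[(V1)] Let $\Phi$ be a proper map from a moduli space without boundary, of real virtual dimension $2k\ge0$, to a connected open subset of $\C^k$. The virtual count of a fiber depends neither on the fiber nor on the obstruction spaces. This number, the \emph{degree} of $\Phi$, is multiplicative under products and invariant under cobordism.
\item[(V2)] For closed curves in an algebraic target, these counts agree with those defined by the algebraic virtual class.
\item[(V3)] If $\C^\times$ acts on the target, the virtual class of a stack of stable maps equals $\sum_F[F]^\vir/e(N_F^\vir)$ in localized equivariant homology. Here $F$ runs over the components of the fixed locus, and $[F]^\vir$ and $N_F^\vir$ come from the fixed and moving parts of the obstruction theory \cite{GP,CKL}. See \cite{Liu} for orbifold targets.
\end{enumerate}

For manifolds, (V2) is the comparison theorem of Li-Tian \cite{LT} and Siebert \cite{Siebert}. For orbifolds it is the customary identification of the invariants of \cite{CR} with those of \cite{AGV}, which we take as part of the foundations and do not reprove. It enters \cite{CCLT} in the same way, when the algebraic mirror theorem is applied to a Kuranishi count.

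\subsection{The invariants}\label{sec:inv}
Let $L$ be a regular fiber of the moment map $\mu_0$, with its standard spin structure. Choosing a point of $L$ identifies the open orbit with $T$, the point with $1$, and $L$ with the compact subtorus. We record a relative class $\beta$ by its intersection numbers $\beta\cdot D_i\in\Q$. Its boundary is $\partial\beta=\sum(\beta\cdot D_i)\bb_i$, and its Chern-Weil Maslov index is $\mu_{CW}(\beta)=2(\unu,\partial\beta)$. For a holomorphic disk $u$, this is twice the degree of $w\circ u$ as a map to the unit disk.

A \emph{type} is a list $\bnu=(\nu_1,\dots,\nu_l)$ of elements of $\{m,\dots,m'-1\}$. We put $\tau^{\bnu}=\tau_{\nu_1}\cdots\tau_{\nu_l}$. For $\mu_{CW}(\beta)=2$, let $\mathcal M(\beta,\bnu)$ be the moduli space of stable orbi-disks of class $\beta$, with $l$ interior marked points of type $\bnu$ and one boundary marked point sent to $1$. Its virtual dimension is zero \cite{CP}.

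The maximum principle gives $|x^\chi\circ u|\le1$ for every regular monomial, so $\mathcal M(\beta,\bnu)$ is compact. It also shows that a disk of index zero is constant, so there is no disk bubbling. The \emph{orbi-disk invariant} $n(\beta,\bnu)$ is the virtual count of $\mathcal M(\beta,\bnu)$.

On the disk component, each regular monomial is a Blaschke product that can vanish only at the single zero of $w\circ u$. So this component is a reparametrization of $t\mapsto t^{\bb_j}$ for some $j$. Its class $\beta_j$ has $\beta_j\cdot D_i=c_{ji}$, and $\beta=\beta_j+\alpha$ with $\alpha$ effective. Define
\[
g_j=\sum_{\alpha,\bnu}n(\beta_j+\alpha,\bnu)\,q^\alpha\frac{\tau^{\bnu}}{l!}\ \in\Q[[q,\tau]].
\]
This is the series called $1+\delta_j$ for $j<m$, and $\tau_j+\delta_j$ for $j\ge m$. For $j<m$ its constant term is $1$, since basic disks are regular and count $+1$ \cite{CP}. For $j\ge m$ its constant term is $0$, since the orbifold point of the disk must be marked or carry a bubble. The \emph{disk potential} is
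\[
W=\sum_{j=0}^{m'-1}g_jZ^{\beta_j},\qquad\text{where }Z^\beta Z^{\beta'}=Z^{\beta+\beta'}\text{ and }Z^\alpha=q^\alpha.
\]

\subsection{Fibers of the Gross fibration}\label{sec:gross}
Let $[\mu_0]$ be the image of $\mu_0$ in $M_\R/\R\unu$. The fibers of the Gross fibration over $B_+$ are tori of the form
\[
L_s=\{[\mu_0]=\xi,\ |w-s|=\rho\},\qquad 0\le s<\rho.
\]
They have the same invariants as the moment map fiber $L_0$, by the following argument from \cite{Auroux,CLL}. As $s$ varies, the $L_s$ form a Lagrangian isotopy inside $T$. A holomorphic disk on $L_s$ has index twice the degree of $w\circ u$. If the index is zero, the disk lies in a level set $w^{-1}(c)\cong(\C^\times)^{n-1}$, $c\ne0$, with boundary on an orbit of the compact subtorus, so it is constant. Thus no disk bubbles appear, and the moduli spaces of index two form a cobordism, compact by the maximum principle. From now on we work with $L$.

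\section{Computation of orbi-disk invariants}\label{sec:comp}

\subsection{Based sections}
Let $v\in N\cap|\Sigma|$ with $k=(\unu,v)\ge1$. Glue $\C\times\bX$ to $(\PP^1\setminus\{0\})\times\bX$ by $(t,x)\mapsto(t,t^{-v}x)$. This gives an $\bX$-bundle $\mathcal E_v\to\PP^1$. A \emph{based section} is a genus 0 stable map to $\mathcal E_v$, of degree one over $\PP^1$, with an extra marked point sent to $(\infty,1)$.

No bubble or orbifold point meets $T$. So a based section is a map $u$ to $\bX$, defined on $\C$ with trees of spheres attached, such that $t^{-v}u(t)\to1$ as $t\to\infty$. Its intersection numbers with the $D_i$ define a class $\beta$ with $\partial\beta=v$. Let $\cG(\beta,\bnu)$ be the stack of based sections of class $\beta$ with marked points of type $\bnu$. The vertical tangent bundle has degree $k$ and all ages are one, so $\cG(\beta,\bnu)$ has complex virtual dimension $k$.

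The function $w\circ u$ is a monic polynomial of degree $k$ in $t$. Its coefficients define a morphism
\[
\Phi:\cG(\beta,\bnu)\to\C^k.
\]

\begin{lemma}\label{lem:proper}
The map $\Phi$ is proper. If $w\circ u=t^k$, then the horizontal component of $u$ is $t\mapsto t^v$, and all bubbles and orbifold points lie over $t=0$.
\end{lemma}

\begin{proof}
For a regular monomial, $x^\chi\circ u$ is a monic polynomial of degree $(\chi,v)$ whose roots are among those of $w\circ u$. This gives the second statement. If $\Phi(u)$ stays bounded, it also shows that $x^\chi\circ u$ is bounded on $|t|\le1$ and $t^{-(\chi,v)}x^\chi\circ u$ is bounded on $|t|\ge1$. The curves then stay in a compact subset of $\mathcal E_v$, and Gromov compactness applies.
\end{proof}

We write $G(\beta,\bnu)\in\Q$ for the degree of $\Phi$.

\subsection{An open/closed equality}

\begin{thm}\label{thm:power}
For every $k\ge1$,
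\[
W^k=\sum_{\mu_{CW}(\beta)=2k}\ \sum_{\bnu}G(\beta,\bnu)\,\frac{\tau^{\bnu}}{l!}\,Z^\beta.
\]
\end{thm}

\begin{proof}
Choose disjoint closed round disks $\Delta_1,\dots,\Delta_k\subset\C$, with centers $t_a$ and boundary points $*_a$. Let $O$ be the complement of their interiors $\Delta_a^\circ$. We compute the degree of $\Phi$ over the open set $U\cong\prod\Delta_a^\circ$ of polynomials with one root in each $\Delta_a^\circ$.

Let $\mathcal D_a(\beta,\bnu)$ be the space of elements of $\mathcal M(\beta,\bnu)$ together with an identification of the pointed disk component with $(\Delta_a,*_a)$. Give it the obstruction spaces $E_a$ pulled back from $\mathcal M(\beta,\bnu)$. The group $\mathrm{Aut}(\Delta_a,*_a)$ acts simply transitively on $\Delta_a^\circ$. So the zero of $w\circ u$ identifies $\mathcal D_a(\beta,\bnu)$ with $\mathcal M(\beta,\bnu)\times\Delta_a^\circ$, and its degree over $\Delta_a^\circ$ is $n(\beta,\bnu)$.

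We will construct an isomorphism of oriented Kuranishi spaces over $U$,
\begin{equation}\label{eq:split}
\Phi^{-1}(U)\cong\coprod\ \prod_{a=1}^k\mathcal D_a(\beta^{(a)},\bnu^{(a)}).
\end{equation}
The union is over all decompositions $\beta=\sum\beta^{(a)}$ into classes of index two and all distributions of the marked points among the $k$ factors. By (V1), this proves the theorem.

\smallskip
\emph{Step 1: a bijection of smooth maps.}
Let $C_a$ be $\Delta_a$ with trees of orbifold spheres attached at interior points, and let $C=O\cup\bigcup C_a$. A holomorphic map $h:\Delta_a\to T$, extended to be constant on each tree, acts on maps $C_a\to\bX$ by pointwise multiplication. This action preserves types, intersection numbers and stability, and it satisfies
\begin{equation}\label{eq:gauge}
\dbar(hu)=h_*\dbar u.
\end{equation}

Let $\mathcal Y$ be the set of smooth maps $u:C\to\bX$ that are holomorphic and $T$-valued near $O$, with $t^{-v}u(t)\to1$ at infinity for some $v\in N$. Let $\mathcal Y_a$ be the set of smooth maps $u_a:C_a\to\bX$ that are holomorphic near $\partial\Delta_a$, with $u_a(\partial\Delta_a)\subset L$ and $u_a(*_a)=1$.

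Given $u$, solve the Dirichlet problem on $\Delta_a$ with boundary values $-\log|u|\in N_\R$. This gives a unique holomorphic $h_a:\Delta_a\to T$ such that $h_au$ sends $\partial\Delta_a$ into $L$ and $*_a$ to $1$. We claim that
\[
\mathcal Y\to\prod_a\mathcal Y_a,\qquad u\mapsto(h_au|_{C_a})_a
\]
is bijective.

If $u$ and $u'$ have the same image, then $u'=hu$ for an entire map $h:\C\to T$ with $t^{v-v'}h\to1$ at infinity. By Liouville's theorem $h=1$. Conversely, let $(u_a)$ be given, and let $v_a\in N$ be the class of the loop $u_a|_{\partial\Delta_a}$. Fourier expansion on this circle gives
\[
u_a=(t-t_a)^{v_a}\exp(f_a^++f_a^-).
\]
Here $f_a^\pm$ take values in $N_\C$, the function $f_a^+$ is holomorphic inside $\Delta_a$, and $f_a^-$ is holomorphic outside $\Delta_a$ and vanishes at $\infty$. Put $o_a=(t-t_a)^{v_a}\exp f_a^-$ and
\begin{equation}\label{eq:splice}
u=\prod_ao_a\ \text{ on }O,\qquad u=\Bigl(\exp(-f_a^+)\prod_{b\ne a}o_b\Bigr)u_a\ \text{ on }C_a.
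\end{equation}
The formulas agree on the circles and are holomorphic on both sides of them. So $u\in\mathcal Y$, with $v=\sum v_a$, and $u$ maps to $(u_a)$. This proves the claim.

The bijection commutes with isomorphisms of the domains and does not move the zeros of $w\circ u$. By \eqref{eq:gauge} it matches holomorphic maps, which gives \eqref{eq:split} as a homeomorphism over $U$.

\smallskip
\emph{Step 2: the charts.}
The projection of a section to $\PP^1$ is unobstructed, so we treat it as part of the domain. The maps $h_a$ are defined for every smooth section $u$ near $\Phi^{-1}(U)$, and they depend smoothly on $u$. Set
\[
E(u)=\bigoplus_a(h_a^{-1})_*E_a(h_au|_{C_a}).
\]
These forms vanish near $O$. By \eqref{eq:gauge}, we have $\dbar u\in E(u)$ if and only if $u\in\mathcal Y$ and $\dbar(h_au)\in E_a(h_au|_{C_a})$ for all $a$. So Step 1 identifies the charts, the Kuranishi maps and the coordinate changes on the two sides of \eqref{eq:split}.

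The spaces $E(u)$ inherit from the $E_a$ every required property except possibly that of spanning the cokernel, which we now check. Let $u$ be holomorphic and let $\theta$ be a $(0,1)$-form along $u$. Through the $T$-action, an $N_\C$-valued function on $\PP^1$ gives a vector field along $u$. This is compatible with $\dbar$, and it trivializes $u^*T\bX$ near $O$. Since $H^1(\PP^1,\mathcal O(-\infty))=0$, we may subtract from $\theta$ an element of the image of $\dbar$ so that it vanishes near $O$.

On each $C_a$ we can then solve $\dbar\xi_a=\theta$ modulo $E(u)$, by the choice of $E_a$. The additive form of \eqref{eq:splice} changes the $\xi_a$ by holomorphic $N_\C$-valued functions so that they extend holomorphically over $O$ and vanish at $\infty$. This gives a global solution.

\smallskip
\emph{Step 3: orientations.}
The additive form of Step 1 identifies the determinant lines of the linearized problems on the two sides. It does so continuously for all Cauchy-Riemann operators that are standard near the circles $\partial\Delta_a$.

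The disk orientation \cite[Section 8.1]{FOOO} is defined by deforming through such operators until a circle near the boundary is pinched. One piece is then the trivial problem on the disk, which is invertible once we impose vanishing at $*_a$. The other is a complex linear problem on a closed curve, with its complex orientation. In this limit our identification is the identity on the complex linear pieces. The domains have the same complex parameters on both sides. So \eqref{eq:split} preserves orientations up to a universal sign for each factor. That sign is $+1$, because a smooth basic disk counts $+1$ on both sides when $k=1$.
\end{proof}

\subsection{Calculation via localization}
Fix $0\le j<m'$. For admissible $k$, define
\begin{equation}\label{eq:R}
R_j(k)=\frac{\prod_{i\in S_j}\lfloor kc_{ji}\rfloor!}{k!}\ \sum_{\alpha,\bnu}G(k\beta_j+\alpha,\bnu)\,q^\alpha\frac{\tau^{\bnu}}{l!},
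\end{equation}
where $\alpha$ runs over $H_2(\bX;\Q)$.

\begin{prop}\label{prop:loc}
For all but finitely many admissible $k$, each coefficient of $R_j(k)$ agrees with a rational function of $k$ that is regular at $k=0$. These rational functions satisfy
\[
R_j(k)=1+O(k^2)\quad(j<m),\qquad R_j(k)=\tau_j+O(k)\quad(j\ge m).
\]
\end{prop}

\begin{proof}
Fix $\alpha$ and $\bnu$, and put $v=k\bb_j$, $\epsilon=\epsilon_j$ and $\cG=\cG(k\beta_j+\alpha,\bnu)$. Let $s\in\C^\times$ act on $\mathcal E_v$ by $(t,x)\mapsto(st,s^vx)$, and let $z$ be the weight of $T_0\PP^1$. The point $(\infty,1)$ is fixed, so $\C^\times$ acts on $\cG$. The map $\Phi$ is equivariant for the weights $z,2z,\dots,kz$ on $\C^k$. By (V2), $\Phi_*[\cG]^\vir$ is the degree times $[\C^k]$. Since $[0]=k!z^k[\C^k]$, (V3) gives
\begin{equation}\label{eq:loc}
\frac{G(k\beta_j+\alpha,\bnu)}{k!\,z^k}=\sum_F\int_{[F]^\vir}\frac1{e(N_F^\vir)}.
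\end{equation}

A fixed map has $w\circ u=t^k$. By Lemma \ref{lem:proper}, its horizontal component is $u_k(t)=t^{k\bb_j}$ and everything else lies over $t=0$. In the toric chart of the cone indexed by $S_j$, the map $u_k$ has coordinates $t^{kc_{ji}}$ for $i\in S_j$, and its other coordinates are $1$. Hence, for admissible $k$, neither the point $u_k(0)$ nor the element of its local group determined by $u_k$ depends on $k$.

The vertical tangent bundle along $u_k$ is the sum of the orbifold line bundles $\mathcal O(kc_{ji})$, $i\in S_j$, and a trivial bundle. After twisting by $\mathcal O(-\infty)$ it has no $H^1$. Its space of sections $H$ has basis $t^{kc_{ji}-b}\partial_i$ for $1\le b\le\lfloor kc_{ji}\rfloor$, with weights $bz$. By \eqref{eq:floor},
\begin{equation}\label{eq:H}
\dim H=k-\epsilon,\qquad e(H)=z^{k-\epsilon}\prod_{i\in S_j}\lfloor kc_{ji}\rfloor!.
\end{equation}
The term of $F$ in the coefficient of $q^\alpha\tau^{\bnu}/l!$ in \eqref{eq:R} is therefore
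\begin{equation}\label{eq:term}
z^\epsilon\int_{[F]^\vir}\frac{e(H)}{e(N_F^\vir)}.
\end{equation}

\smallskip
\emph{Fixed maps without a bubble.}
Here $\alpha=0$. If $j<m$, there is no twisted marked point and $N_F^\vir=H$. If $j\ge m$, there is exactly one. It lies at $t=0$ and has type $j$, and its position adds $T_0\PP^1$ to $N_F^\vir$. In both cases $F$ is a point and \eqref{eq:term} equals $1$. These maps contribute the leading terms $1$ and $\tau_j$.

\smallskip
\emph{Fixed maps with a bubble.}
Now a connected curve $f:C'\to\bX$, of class $\alpha$ and carrying all the twisted marked points, is attached at $u_k(0)$. By the normalization sequence, the virtual tangent space of $\cG$ is
\[
H+T_0\PP^1+(\text{smoothing of the node})+B.
\]
The second term is the position of the node. The term $B$ is the deformation-obstruction complex of $(C',f)$ with its attaching point constrained to $u_k(0)$. Since the total rank is $k$, \eqref{eq:H} shows that $B$ has rank $\epsilon-2$.

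The space of such bubbles and the complex $B$ do not depend on $k$. Moreover, $\C^\times$ acts on the fiber over $t=0$ by $s^{k\bb_j}$, which is the $k$-th power of one fixed action. So the finitely many components $F$, and the fixed and moving parts of $B$ on them, do not depend on $k$. The weights of the moving part $B^{\mathrm{mov}}$ are constant multiples of $kz$. For the same reason, the smoothing line has Euler class
\[
(z+\omega_Fkz-\psi)/\kappa_j.
\]
Here $\kappa_j$ is the order of the node, $\psi$ is the non-equivariant cotangent class of the coarse bubble at the node, and $\omega_F\in\Q$ does not depend on $k$.

Discard any $k$ for which some $1+\omega_Fk$ vanishes. Then the first three summands of the tangent space are moving. So $[F]^\vir$ is defined by the fixed part of $B$, and it does not depend on $k$. For $b\ge0$, counting degrees gives
\[
\int_{[F]^\vir}\frac{\psi^b}{e(B^{\mathrm{mov}})}=\gamma_{F,b}\,(kz)^{b-\operatorname{rk}B}=\gamma_{F,b}\,(kz)^{b+2-\epsilon}.
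\]
The constants $\gamma_{F,b}\in\Q$ do not depend on $k$, and they vanish for large $b$. Thus \eqref{eq:term} equals
\[
z^{\epsilon-1}\int_{[F]^\vir}\frac{\kappa_j}{(z+\omega_Fkz-\psi)\,e(B^{\mathrm{mov}})}
=\kappa_j\sum_{b\ge0}\gamma_{F,b}\,\frac{k^{b+2-\epsilon}}{(1+\omega_Fk)^{b+1}}.
\]
This is a rational function of $k$ that vanishes to order at least $2-\epsilon$ at $k=0$.
\end{proof}

\subsection{Explicit formulas}
The \emph{SYZ map} $\Fsyz:(q,\tau)\mapsto y$ of \cite[Section 7.1]{CCLT} is given by the torus-invariant monomials in the coefficients of $W$. Namely, $y^d=q^{\bar d}\prod_{i<m'}g_i^{d_i}$, or in coordinates
\begin{equation}\label{eq:syz}
y^\alpha=q^\alpha\prod_{i<m}g_i^{D_i\cdot\alpha},\qquad y^{D_j^\vee}=g_j\prod_{i\in S_j}g_i^{-c_{ji}}\quad(j\ge m).
\end{equation}
Rational powers of $g_i$ make sense for $i<m$, because its constant term is $1$. The components of $\Fsyz$ are formal power series without constant term. By Lemma \ref{lem:conv}, we may substitute them into any sum indexed by $\Omega_j$.

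\begin{thm}\label{thm:explicit}
At $y=\Fsyz(q,\tau)$ we have
\[
\log g_j=-A_j(y)\quad(j<m),\qquad\tau_j=A_j(y)\quad(j\ge m).
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:power}, the sum in \eqref{eq:R} is $Z^{-k\beta_j}$ times the part of $W^k$ with boundary class $k\bb_j$. By the multinomial theorem, that part is
\[
\sum_{(n_i)}\frac{k!}{\prod_in_i!}\prod_ig_i^{n_i}Z^{n_i\beta_i},
\]
summed over $(n_i)\in\Z_{\ge0}^{m'}$ with $\sum n_i\bb_i=k\bb_j$. Write $n_i=kc_{ji}+d_i$. Since $k$ is admissible, $d$ lies in $\Omega_j$, except that $d=0$ also occurs when $j<m$. We have $\sum n_i\beta_i=k\beta_j+\bar d$. Using \eqref{eq:floor}, we obtain
\begin{equation}\label{eq:multi}
R_j(k)=\prod_{i\in S_j}g_i^{kc_{ji}}\cdot\Bigl(1-\epsilon_j+\sum_{d\in\Omega_j}\phi_d(k)\frac{y^d}{\prod_{i\notin S_j}d_i!}\Bigr),
\end{equation}
where
\[
\phi_d(k)=\prod_{i\in S_j}\frac{\Gamma\bigl(1+(k-\epsilon_j)c_{ji}\bigr)}{\Gamma(1+kc_{ji}+d_i)}.
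\]
The sum may be taken over all of $\Omega_j$, because $\phi_d(k)=0$ when some $n_i$ is negative.

In each factor of $\phi_d$ the two arguments differ by an integer, so $\phi_d$ is a rational function of $k$. The coefficients of $g_i^{kc_{ji}}=\exp(kc_{ji}\log g_i)$ are polynomials in $k$. Hence every coefficient on the right of \eqref{eq:multi} is rational in $k$. It agrees for infinitely many $k$ with the rational function of Proposition \ref{prop:loc}, so the two are equal. We compare them at $k=0$.

If $j<m$, then $\phi_d(k)=k(k-1)\cdots(k+d_j+1)$. So $\phi_d(0)=0$ and $\phi_d'(0)=(-1)^{-d_j-1}(-d_j-1)!$. By \eqref{eq:A1}, the right side of \eqref{eq:multi} is
\[
1+k\bigl(\log g_j+A_j(y)\bigr)+O(k^2).
\]
The linear term vanishes by Proposition \ref{prop:loc}.

If $j\ge m$, then $\phi_d(0)=\prod_{i\in S_j}\Gamma(1-c_{ji})/\Gamma(1+d_i)$. By \eqref{eq:A2}, the right side of \eqref{eq:multi} takes the value $A_j(y)$ at $k=0$. By Proposition \ref{prop:loc} this value is $\tau_j$.
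\end{proof}

\subsection{Examples}
\noindent(1) $\bX=K_{\PP^2}$. Let $g$ be the series of the compact divisor, and let $q$ and $y=qg^{-3}$ be the monomials of the line class. Formula \eqref{eq:multi} reads
\[
R(k)=g^k\sum_{d\ge0}\frac{k(k-1)\cdots(k-3d+1)}{(d!)^3}\,y^d.
\]
The vanishing of the term linear in $k$ gives $\log g=-2y+15y^2-\cdots$. Hence $g=1-2q+5q^2-\cdots$.

\smallskip
\noindent(2) $\bX=[\C^2/\Z_2]$. Let $g$ be the series of the twisted sector. For odd $k$,
\[
R(k)=g+\Bigl(\frac{k-1}2\Bigr)^2\frac{g^3}{3!}+\Bigl(\frac{k-1}2\cdot\frac{k-3}2\Bigr)^2\frac{g^5}{5!}+\cdots.
\]
At $k=0$ this gives $\tau=2\arcsin(g/2)$. Hence $g=2\sin(\tau/2)$.

\section{The open mirror theorem}\label{sec:open}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:open}]
Put $y=\Fsyz(q,\tau)$. By Theorem \ref{thm:explicit}, $g_i=\exp(-A_i(y))$ for $i<m$. The first equation of \eqref{eq:syz} therefore becomes the first equation of \eqref{eq:mirror}. The second equation of \eqref{eq:mirror} is the other half of Theorem \ref{thm:explicit}. Thus $\Fmir\circ\Fsyz$ is the identity as a formal map.

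In particular, the Jacobian of $\Fmir$ at the origin is invertible. Since $\Fmir$ converges by Lemma \ref{lem:conv}, it has a convergent inverse, and this inverse must be $\Fsyz$. This proves Theorem \ref{thm:open}.

The formula $g_j=\exp(-A_j(y))$ for $j<m$ is now the first assertion of Theorem \ref{thm:main}. For $j\ge m$, the second equation of \eqref{eq:syz} gives
\[
g_j=y^{D_j^\vee}\prod_{i\in S_j}g_i^{c_{ji}}=y^{D_j^\vee}\exp\Bigl(-\sum_{i\in S_j}c_{ji}A_i(y)\Bigr).
\]
Both expressions converge. By Section \ref{sec:gross}, they also hold for the fibers of the Gross fibration over $B_+$.
\end{proof}

\begin{remark}
For $j<m$, the series $R_j(k)$ is the part of $(Z^{-\beta_j}W)^k$ with boundary class zero. So $R_j'(0)=0$ says that $\log(Z^{-\beta_j}W)$ has no term with boundary class zero. This is the normalization condition of Gross-Siebert, which we thus obtain before the formula for the invariants rather than from it.
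\end{remark}

\begin{remark}
The results of \cite{CCLT} on period integrals and on crepant resolutions are derived there from Theorem \ref{thm:open}, by studying the mirror family and the series $A_j$. They need no further input about disks, and we do not repeat those arguments.
\end{remark}

\end{document}
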